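\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\GG{\mathbf{G}}
\def\HH{\mathbf{H}}
\def\W{\mathrm{W}}
\def\GL{\mathrm{GL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Gal{\mathrm{Gal}}
\def\tr{\operatorname{tr}}
\def\qlb{\overline{\mathbb{Q}}_\ell}
\def\zlb{\overline{\mathbb{Z}}_\ell}
\def\flb{\overline{\mathbb{F}}_\ell}
\def\m{\mathfrak{m}}
\def\rl{\mathbf{r}_\ell}
\def\BC{\mathbf{t}}

\title{Local transfer and congruences mod $\ell$ via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{22E50, 11F70}
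\keywords{Classical group, Congruences mod $\ell$, Cuspidal representation,
Functorial transfer, Poincar\'e series}

\begin{document}

\begin{abstract}
M\'inguez and S\'echerre proved that the transfer from a quasi-split classical
$p$-adic group to a general linear group respects congruences mod $\ell$
between cuspidal representations. We give a short proof of their theorem. It
rests on one inequality, which bounds traces of Langlands parameters by the
$\ell$-adic size of matrix coefficients, and which is obtained by evaluating a
Poincar\'e series at the identity. The proof needs no theory of types, no
auxiliary cuspidal representation and no lifting of Hecke eigenvalues. It
allows $p=2$, and only requires the reductions of the two representations to
share an irreducible component.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Fix a finite extension $F$ of $\QQ_p$, and write $G$ for the $F$-points of a
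quasi-split symplectic, special orthogonal or unitary group. Put $E=F$ in the
first two cases; in the third, $E$ is the quadratic extension defining $G$. The
local Langlands correspondence of Arthur \cite{Arthur} and Mok \cite{Mok},
followed by the standard representation of the dual group, attaches to each
irreducible smooth complex representation $\pi$ of $G$ an irreducible
representation $\BC(\pi)$ of $\GL_N(E)$, its \textit{local transfer}. Here $N$
is the dimension of the standard representation.

\subsection{}

Let $\ell\neq p$ be a prime number. We choose an arbitrary field isomorphism
$\iota:\CC\to\qlb$ and use it throughout to identify the two fields, so that
$\BC$ applies to $\qlb$-representations. An irreducible representation $\pi$ is
\textit{integral} if it has a stable $\zlb$-lattice $L$. The
semi-simplification of $L\otimes\flb$ is then denoted $\rl(\pi)$; it is
non-zero, of finite length, and independent of $L$. Our purpose is to prove the
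following result.

\begin{theo}\label{main}
Let $\pi_1$ and $\pi_2$ be integral cuspidal irreducible $\qlb$-representations
of $G$ such that $\rl(\pi_1)$ and $\rl(\pi_2)$ share an irreducible component.
\begin{enumerate}
\item Both $\BC(\pi_1)$ and $\BC(\pi_2)$ are integral.
\item All irreducible components of $\rl(\BC(\pi_1))$ and of $\rl(\BC(\pi_2))$
have one and the same supercuspidal support.
\item If $G$ is not the split group $\SO_2(F)\simeq F^\times$, exactly one
generic irreducible representation occurs in both $\rl(\BC(\pi_1))$ and
$\rl(\BC(\pi_2))$.
\end{enumerate}
\end{theo}

As usual, \textit{generic} means having a Whittaker model. The
\textit{supercuspidal support} of an irreducible representation of $\GL_N(E)$
is the conjugacy class of a supercuspidal representation of a Levi subgroup
whose normalized parabolic induction admits it as a subquotient.

For $p$ odd and $\rl(\pi_1)\leqslant\rl(\pi_2)$, Theorem \ref{main} is the main
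theorem of M\'inguez and S\'echerre (\cite{MS} Theorem 1.1). Whether a common
component is enough is left open in \cite{MS} 1.6.

\subsection{}

The proof in \cite{MS} follows a method of Khare \cite{Khare} and Vign\'eras
\cite{Vigl}. The theory of types shows that $\pi_1$ and $\pi_2$ are induced
from the same compact open subgroup. With the Deligne--Serre lemma, this gives
two congruent automorphic representations of a definite group. Their transfers
are made cuspidal by prescribing, at an auxiliary place, a compactly induced
representation with cuspidal transfer, whose construction takes two appendices.
One then compares the two associated Galois representations.

Parts of the theorem can also be reached by other means. Dat, Helm, Kurinczuk
and Moss \cite{DHKM} treat integrality, and congruences at banal primes, for
symplectic, unitary and odd orthogonal groups. Girsch and Kurinczuk \cite{GK}
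treat generic representations, by developing Langlands--Shahidi gamma factors in
families. For orthogonal and unitary groups, Daniels, van Hoften, Kim and Zhang
\cite{DHKZ} use Igusa stacks to identify the semi-simplified parameters of
Arthur and Mok with those of Fargues and Scholze \cite{FS}, whose construction
is compatible with reduction mod $\ell$. None of these works covers all the
cases of \cite{MS}.

\subsection{}

We work with matrix coefficients instead of types. For an irreducible
representation $\tau$ of $\GL_N(E)$, let $\lambda(\tau)$ be the semi-simple
representation of the Weil group $\W_E$ which corresponds to the cuspidal
support of $\tau$. For an irreducible representation $\pi$ of $G$, put
$\lambda_\pi=\lambda(\BC(\pi))$. Write $\tr_j$ for the trace on the $j$th
exterior power and $|\cdot|_\ell$ for the absolute value of $\qlb$.

Unless $G$ is the split $\SO_2(F)$, its centre is compact, and the coefficients
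of its cuspidal representations therefore have compact support.

\begin{theo}\label{ineq}
Suppose that $G$ is not the split $\SO_2(F)$. For $i=1,\dots,r$, let $f_i$ be a
coefficient of a cuspidal irreducible representation $\pi_i$ of $G$. Then
\begin{equation*}
\Big|\sum_{i=1}^r f_i(1)\,\tr_j\lambda_{\pi_i}(\sigma)\Big|_\ell
\ \leqslant\ \max_{g\in G}\Big|\sum_{i=1}^r f_i(g)\Big|_\ell
\end{equation*}
for all $\sigma\in\W_E$ and all $j\in\{1,\dots,N\}$.
\end{theo}

To prove it, we form the Poincar\'e series of $f_1+\dots+f_r$ on a definite
group, apply an integral unramified Hecke operator, and evaluate at $1$. The
result is a finite sum, visibly bounded by the right hand side. It is also the
value, at a Frobenius element, of a continuous function on a global Galois
group. By Chebotarev's theorem the bound holds on the whole Galois group, and
on $\W_E$ it is the required inequality (Section \ref{poincare}).

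Theorem \ref{main} follows, because a coefficient of a common component of
$\rl(\pi_1)$ and $\rl(\pi_2)$ lifts to congruent coefficients of $\pi_1$ and
$\pi_2$ (Section \ref{final}).

\subsection{}

No result of \cite{MS} is used. We share with that paper three deep inputs,
none of which concerns congruences for $G$:
\begin{itemize}
\item the endoscopic classification for definite classical groups
(Theorem \ref{endo});
\item the Galois representations of polarized cuspidal representations
(Theorem \ref{galois});
\item Vign\'eras's results on $\GL_N(E)$ (Theorem \ref{vigneras}).
\end{itemize}
Like the definition of $\BC$ itself, the first relies on \cite{Arthur,Mok},
which we take as given; see \cite{AGIKMS,Shin} for their dependence on the
weighted fundamental lemma.

The passage through a definite group and Chebotarev's theorem comes from
\cite{Khare,Vigl,MS}. Poincar\'e series of cuspidal coefficients are a classical
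means of globalizing one representation (\cite{Henniart} Appendice 1), and serve
that purpose in \cite{MS}. The $\ell$-adic treatment of the weight is that of
Gross \cite{Gross}, and bounding Galois traces by means of Hecke operators is
familiar from Carayol \cite{Carayol}. It is also well known that a very regular
weight excludes non-generic Arthur parameters; this is what lets us dispense
with the auxiliary place. What we add is Theorem \ref{ineq}, and the observation
that it replaces the construction of congruent automorphic representations.

\section*{Notation}

The maximal ideal of $\zlb$ is denoted $\m$. A \textit{coefficient} of a
representation $\pi$ is a function $g\mapsto\alpha(\pi(g)x)$, where $x$ is a
vector and $\alpha$ a smooth linear form. A function $f\in C_c^\infty(G)$ takes
finitely many values, and we put $\|f\|_\ell=\max_g|f(g)|_\ell$. On the Weil
group of a local field with $q$ residue classes, $\nu$ is the unramified
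character taking a geometric Frobenius element to $q^{-1}$.

In Sections \ref{group} to \ref{poincare}, the group $G$ is not the split
$\SO_2(F)$.

\section{Globalizing the group}\label{group}

\begin{lemm}\label{glob}
There are a totally real number field $k$, a finite place $w$ with $k_w=F$ and
a $k$-group $\GG$ such that:
\begin{enumerate}
\item according to the type of $G$, the group $\GG$ is an inner form of a
symplectic group, the special orthogonal group of a quadratic form, or the
unitary group of a Hermitian form over a totally imaginary quadratic extension
$l$ of $k$ with $l_w=E$;
\item $\GG(k_w)$ is isomorphic to $G$;
\item $\GG$ is compact at every real place and quasi-split at every finite
place.
\end{enumerate}
\end{lemm}

\begin{proof}
We use twice a standard consequence of weak approximation and Krasner's lemma.
Given a totally real field $k_0$ and, for finitely many finite places $v$,
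\'etale $k_{0,v}$-algebras $A_v$ of the same degree $d$, there is a totally real
extension $k$ of $k_0$ with $k\otimes_{k_0}k_{0,v}\simeq A_v$ for these $v$.
(Take a monic polynomial of degree $d$ which is close to one defining $A_v$ at
each such $v$, to one with $d$ distinct real roots at each real place, and to an
irreducible one at some further finite place.)

Applied to $\QQ$, this gives a totally real field $k_0$ with a place $w_0$ of
completion $F$. By weak approximation, every class in $F^\times/F^{\times2}$
contains a totally positive element of $k_0$.

If $G$ is orthogonal or unitary, the form defining it thus has a diagonalization
whose entries are totally positive elements of $k_0$. In the unitary case we
also write $E=F(\sqrt{-a})$ with $a\in k_0$ totally positive. Let $\GG_0$ be the
special orthogonal group of this diagonal form over $k_0$, or its unitary group
relative to $k_0(\sqrt{-a})$.

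If $G=\Sp_{2n}(F)$, take $a\in k_0$ totally positive with $-a\in F^{\times2}$.
The quaternion algebra $D=(-1,-a)$ over $k_0$ is totally definite and split at
$w_0$. Let $\GG_0$ be the group of $g\in\mathrm{M}_n(D)$ such that
${}^{\rm t}\overline{g}g=1$.

In all cases $\GG_0(F)\simeq G$, and $\GG_0$ is compact at the real places. The
set $T$ of finite places where it is not quasi-split is finite and does not
contain $w_0$. For $v\in T$, choose a finite extension of $k_{0,v}$ splitting
$\GG_0$, and let $A_v$ be a product of copies of it, of a degree $d$ independent
of $v$. Put $A_{w_0}=F^d$. For the resulting field $k$ and any place $w$ above
$w_0$, the base change $\GG$ of $\GG_0$ to $k$ has the required properties.
\end{proof}

We fix these data and identify $\GG(k_w)$ with $G$. This identification is
canonical up to conjugation by a similitude of the underlying form, which does
not affect $\BC$. Put $l=k$ if $G$ is not unitary, and let $c$ generate
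$\Gal(l/k)$. Write $\AA$ and $\AA_l$ for the ad\`eles of $k$ and $l$. The unique
place of $l$ above $w$ is still denoted $w$. Choosing a decomposition group
there, we view $\W_E$ as a subgroup of $\Gamma=\Gal(\overline{\QQ}/l)$.

\section{Global transfer and Galois representations}\label{transfer}

\subsection{The weight}\label{weight}

For each real place $v$ of $k$, fix a complex embedding of $l$ above it. The
infinitesimal character of an irreducible representation of $\GG(k_v)$ is a
semi-simple class in the Lie algebra of the dual group. We call
\textit{exponents} its $N$ eigenvalues in the standard representation. The $M$
exponents of an irreducible representation of $\GL_M(l_v)$ are defined likewise,
using the chosen embedding.

Let $n$ be the absolute rank of $\GG$. Let $V$ be the irreducible representation
of the compact group $G_\infty=\GG(k\otimes\RR)$ whose highest weight at every
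real place is $(n,n-1,\dots,1)$ in the usual coordinates. Adding the half-sum of
the positive roots, we find its exponents:
\begin{equation*}
\begin{array}{ll}
0,\pm2,\pm4,\dots,\pm2n & \text{in the symplectic case},\\[2pt]
\pm\frac32,\pm\frac72,\dots,\pm(2n-\frac12)
 & \text{in the odd orthogonal case},\\[2pt]
\pm1,\pm3,\dots,\pm(2n-1) & \text{in the even orthogonal case},\\[2pt]
\frac32(n+1)-2i,\quad 1\leqslant i\leqslant n, & \text{in the unitary case}.
\end{array}
\end{equation*}
Only two properties matter: any two exponents differ by at least $2$, and all of
them lie in $\delta+\ZZ$ for some $\delta\in\{0,\frac12\}$ independent of the
place.

\subsection{Unramified Hecke operators}\label{hecke}

Fix an integral model of $\GG$ and a finite set $S$ of places of $k$, containing
$w$, the real places and those above $\ell$, such that $\GG$ is unramified and
$K_v=\GG(\mathcal{O}_v)$ is hyperspecial for all $v\notin S$.

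Let $v\notin S$, let $X$ be the cocharacter lattice of a maximal $k_v$-split
torus and $W$ the relative Weyl group. In the bases given by double cosets and
by orbit sums, the Satake isomorphism is triangular, with entries in
$\ZZ[q_v^{\pm1/2}]$ and powers of $q_v^{1/2}$ on the diagonal (\cite{Cartier},
proof of Theorem 4.1). As $\ell$ does not divide the residual cardinality $q_v$,
it restricts to an isomorphism
\begin{equation}\label{satake}
\zlb[K_v\backslash\GG(k_v)/K_v]\simeq\zlb[X]^W
=\zlb[z_1^{\pm1},\dots,z_m^{\pm1}]^W
\end{equation}
where $z_1,\dots,z_m$ is the usual basis of $X$ (see also \cite{HV} 7.10--7.15).

Let $y$ be a place of $l$ above $v$ and $\Phi_y$ a geometric Frobenius element
at $y$. Given an irreducible $K_v$-unramified representation $\pi$ of
$\GG(k_v)$, evaluate its unramified parameter at $\Phi_y$ and apply the standard
representation. This gives a semi-simple class $s_y(\pi)$ in $\GL_N(\CC)$. If
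$\GG$ is unitary and $v$ splits in $l$, its eigenvalues are the values at $\pi$
of $z_1,\dots,z_N$, the group $\GG(k_v)$ being identified with $\GL_N(l_y)$.
Otherwise they are those of $z_1^{\pm1},\dots,z_m^{\pm1}$, together with $N-2m$
signs independent of $\pi$. Thus $\tr_js_y$ is given by an element of
$\ZZ[X]^W$. By \eqref{satake}, there is a Hecke operator
\begin{equation*}
T_{y,j}\in\zlb[K_v\backslash\GG(k_v)/K_v]
\end{equation*}
which acts on $\pi^{K_v}$ by the scalar $q_y^{j\delta}\tr_js_y(\pi)$ for every
such $\pi$.

\subsection{Two known theorems}

\begin{theo}\label{endo}
Let $\Pi$ be an irreducible automorphic representation of $\GG(\AA)$. There are
unitary cuspidal automorphic representations $\Theta_1,\dots,\Theta_s$ of groups
$\GL_{N_i}(\AA_l)$, with $\Theta_i^\vee\simeq\Theta_i^c$, and integers
$d_i\geqslant1$ with $\sum N_id_i=N$, having the following properties.
\begin{enumerate}
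\item At a real place $v$, the exponents of $\Pi_v$ are the numbers
$e+(d_i-1)/2-h$, for $1\leqslant i\leqslant s$, for $e$ an exponent of
$\Theta_{i,v}$ and for $h\in\{0,\dots,d_i-1\}$.
\item If all $d_i$ are $1$, then for almost all places $y$ of $l$, the direct
sum of the Satake parameters of the $\Theta_{i,y}$ is $s_y(\Pi_v)$, where $v$ is
the place below $y$.
\item If all $d_i$ are $1$ and all $\Theta_{i,w}$ are tempered, then
$\BC(\Pi_w)$ is the normalized parabolic induction
$\Theta_{1,w}\times\dots\times\Theta_{s,w}$.
\end{enumerate}
\end{theo}

The pairs $(\Theta_i,d_i)$ form the Arthur parameter of $\Pi$, and the statement
only records that $\Pi$ lies in the packet of this parameter. In the symplectic
and orthogonal cases, see Ta\"ibi \cite{Taibi} Theorem 4.0.1, which applies by
Lemma \ref{glob}(3). In the unitary case, see Chen and Zou \cite{CZ} Theorems
2.1 and 2.6 (or \cite{KMSW}) for the existence of the parameter and for (2) and
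(3). Assertion (1) is then the compatibility of weak transfer with infinitesimal
characters (\cite{Shin} 1.1).

\begin{theo}\label{galois}
Let $\Theta$ be a unitary cuspidal automorphic representation of $\GL_M(\AA_l)$
with $\Theta^\vee\simeq\Theta^c$, whose exponents at each Archimedean place are
distinct and lie in $\delta+\ZZ$. There is a continuous representation
$\Sigma:\Gamma\to\GL_M(\qlb)$ such that, for every finite place $y$ of $l$ not
dividing $\ell$:
\begin{enumerate}
\item $\Theta_y$ is tempered, and $\Sigma$ is unramified at $y$ if $\Theta_y$ is
unramified;
\item for all $\sigma\in\W_{l_y}$, the characteristic polynomial of
$\Sigma(\sigma)$ is that of $\nu(\sigma)^{-\delta}\lambda(\Theta_y)(\sigma)$.
\end{enumerate}
\end{theo}

This result, the work of many authors, is \cite{BLGGT} Theorem 2.1.1 for the
regular algebraic polarizable representation $\Theta|\det|^{(M-1)/2-\delta}$. It
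is stated there that the Frobenius-semi-simplified Weil--Deligne representation
of $\Sigma$ at $y$ corresponds to $\Theta_y|\det|^{-\delta}$ and is pure. Purity
gives temperedness (\cite{TY} Lemma 1.4). The monodromy operator does not affect
characteristic polynomials, since it vanishes on the graded pieces of the
filtration by the kernels of its powers.

\subsection{Representations of weight $V$}

\begin{prop}\label{sigma}
Let $\Pi$ be an irreducible automorphic representation of $\GG(\AA)$ with
$\Pi_\infty\simeq V$. There is a continuous representation
$\Sigma_\Pi:\Gamma\to\GL_N(\qlb)$ such that, for all $j$:
\begin{enumerate}
\item for almost all places $y$ of $l$, it is unramified at $y$ and
$\tr_j\Sigma_\Pi(\Phi_y)$ is the eigenvalue of $T_{y,j}$ on $\Pi_v^{K_v}$, where
$v$ is the place below $y$;
\item for all $\sigma\in\W_E$, one has
$\tr_j\Sigma_\Pi(\sigma)=\nu(\sigma)^{-j\delta}\tr_j\lambda_{\Pi_w}(\sigma)$.
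\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem \ref{endo}. No two exponents of $V$ differ by $1$, so all $d_i$
are $1$. The exponents of each $\Theta_i$ are then among those of $V$, hence are
distinct and lie in $\delta+\ZZ$. Let $\Sigma_\Pi$ be the direct sum of the
representations attached to the $\Theta_i$ by Theorem \ref{galois}. Assertion
(1) follows from Theorem \ref{endo}(2) and the definition of $T_{y,j}$. As the
$\Theta_{i,w}$ are tempered, Theorem \ref{endo}(3) gives
$\lambda_{\Pi_w}=\bigoplus_i\lambda(\Theta_{i,w})$, whence (2).
\end{proof}

\section{Poincar\'e series}\label{poincare}

This section is the proof of Theorem \ref{ineq}. Let $C$ be a compact subset of
$G$ containing the supports of $f_1,\dots,f_r$. Write $g=(g_\infty,g_w,g^w)$ for
the elements of
\begin{equation*}
\GG(\AA)=G_\infty\times G\times\GG(\AA^{\infty,w}),
\end{equation*}
where $\AA^{\infty,w}$ is the ring of finite ad\`eles away from $w$. The
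subgroup $\GG(k)$ is discrete, and it is cocompact because $\GG$ is anisotropic.

\subsection{}

Fix a coefficient $\xi$ of $V$ with $\xi(1)=1$.

\begin{lemm}\label{level}
There is a compact open subgroup $K=\prod K_v$ of $\GG(\AA^{\infty,w})$, with
$K_v$ as in Paragraph \ref{hecke} for $v\notin S$, such that, for all
$\gamma\in\GG(k)$:
\begin{enumerate}
\item if $\gamma\in K_v$ for all $v$ dividing $\ell$, then
$|\xi(\gamma)|_\ell\leqslant1$;
\item if $\gamma\in G_\infty\times C\times K$, then $\gamma=1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Start with arbitrary compact open subgroups at the finite places of $S$ other
than $w$. We show that both conditions hold once those above $\ell$ are small
enough.

Let $\HH$ be the restriction of scalars of $\GG$ to $\QQ$. As $V$ extends to an
algebraic representation of $\HH(\CC)$, the function $\xi$ is a linear
combination, with scalars in $\CC=\qlb$, of regular functions on $\HH$ defined
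over $\QQ$. The same combination defines a continuous function
\begin{equation*}
\xi_\ell:\HH(\QQ_\ell)=\prod_{v\mid\ell}\GG(k_v)\to\qlb
\end{equation*}
which agrees with $\xi$ on $\HH(\QQ)=\GG(k)$. Since $\xi_\ell(1)=1$, it takes
values in $\zlb$ near $1$. This gives (1).

The compact set $G_\infty\times C\times K$ contains finitely many elements of
$\GG(k)$. Shrinking $K_v$ at one place above $\ell$ removes all those different
from $1$. This gives (2).
\end{proof}

\subsection{}

For $f\in C_c^\infty(G)$, define a function on $\GG(k)\backslash\GG(\AA)$ by the
locally finite sum
\begin{equation*}
P_f(g)=\sum_{\gamma\in\GG(k)}
\xi(\gamma g_\infty)\,f(\gamma g_w)\,\mathbf{1}_K(\gamma g^w).
\end{equation*}
By Lemma \ref{level}(2), we have
\begin{equation}\label{value}
P_f(1)=f(1)\quad\text{if $f$ is supported in $C$.}
\end{equation}
Let $v\notin S$ and $x\in\GG(k_v)$. Any $\gamma$ contributing to $P_f(x)$ lies
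in $K_u$ for all $u$ dividing $\ell$, and its contribution is
$\xi(\gamma)f(\gamma)$. Lemma \ref{level}(1) and the ultrametric inequality give
$|P_f(x)|_\ell\leqslant\|f\|_\ell$. For $y$ above $v$, the function $T_{y,j}$
has values in $\zlb$, and therefore
\begin{equation}\label{bound}
|(T_{y,j}P_f)(1)|_\ell
=\Big|\sum_{x\in\GG(k_v)/K_v}T_{y,j}(x)P_f(x)\Big|_\ell\leqslant\|f\|_\ell.
\end{equation}

\subsection{}

Decompose $L^2(\GG(k)\backslash\GG(\AA))$ as an orthogonal sum of irreducible
subrepresentations $\Pi$, and let $P_{f,\Pi}$ be the projection of $P_f$ to the
summand $\Pi$.

\begin{lemm}\label{spectral}
The functions $P_{f,\Pi}$ are continuous and $K$-invariant, and almost all of
them are zero. If $P_{f,\Pi}\neq0$, then $\Pi_\infty\simeq V$; if in addition
$f$ is a coefficient of a cuspidal irreducible representation $\pi$, then
$\Pi_w\simeq\pi$.
\end{lemm}

\begin{proof}
The formation of $P_f$ and $P_{f,\Pi}$ from $\xi\otimes f$ commutes with right
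translations by $G_\infty\times G$. The right translates of $\xi$ span a copy of
$V$, and $f$ is fixed by a compact open subgroup $U$ of $G$. Hence $P_f$ and the
mutually orthogonal $P_{f,\Pi}$ all lie in the space of $V$-isotypic,
$(U\times K)$-invariant functions. This space is finite-dimensional and consists
of continuous functions, since $G_\infty\times U\times K$ has finitely many
orbits on $\GG(k)\backslash\GG(\AA)$. This proves all assertions but the last.
If $f$ is a non-zero coefficient of $\pi$, its right translates span a copy of
$\pi$, so $P_{f,\Pi}\neq0$ yields a non-zero $G$-morphism $\pi\to\Pi$.
\end{proof}

\subsection{}\label{density}

Fix $j$. For $f\in C_c^\infty(G)$ and $\sigma\in\Gamma$, put
\begin{equation*}
\theta_f(\sigma)=\sum_{\Pi}P_{f,\Pi}(1)\,\tr_j\Sigma_\Pi(\sigma),
\end{equation*}
the sum being over the finitely many $\Pi$ with $P_{f,\Pi}\neq0$. This is a
continuous class function $\Gamma\to\qlb$, linear in $f$. It factors through the
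Galois group of the maximal extension of $l$ unramified outside some finite set
of places.

By Proposition \ref{sigma}(1), we have $\theta_f(\Phi_y)=(T_{y,j}P_f)(1)$ for
almost all $y$. By Chebotarev's theorem, the conjugates of these $\Phi_y$ are
dense in that Galois group. Thus \eqref{bound} implies
\begin{equation}\label{everywhere}
|\theta_f(\sigma)|_\ell\leqslant\|f\|_\ell\quad\text{for all $\sigma\in\Gamma$.}
\end{equation}

Now let $\sigma\in\W_E$. Every $\Pi$ contributing to $\theta_{f_i}$ satisfies
$\Pi_w\simeq\pi_i$, by Lemma \ref{spectral}. Proposition \ref{sigma}(2) and
\eqref{value} therefore give
\begin{equation*}
\theta_{f_i}(\sigma)
=\nu(\sigma)^{-j\delta}\tr_j\lambda_{\pi_i}(\sigma)\sum_\Pi P_{f_i,\Pi}(1)
=\nu(\sigma)^{-j\delta}f_i(1)\tr_j\lambda_{\pi_i}(\sigma).
\end{equation*}
The factor $\nu(\sigma)^{-j\delta}$ is a power of $p^{1/2}$, hence an
$\ell$-adic unit. Theorem \ref{ineq} is now \eqref{everywhere} for
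$f=f_1+\dots+f_r$. \qed

\section{Proof of the main theorem}\label{final}

\subsection{}

We first turn the hypothesis of Theorem \ref{main} into a congruence between
functions.

\begin{lemm}\label{lift}
Let $\pi$ be an integral irreducible representation of $G$ and $\rho$ an
irreducible component of $\rl(\pi)$. Every coefficient of $\rho$ is the
reduction mod $\m$ of a $\zlb$-valued coefficient of $\pi$.
\end{lemm}

\begin{proof}
Let $L$ be a stable lattice in $\pi$, and write $\rho$ as a quotient of a
subrepresentation $A$ of $\overline{L}=L\otimes\flb$. A coefficient of $\rho$
has the form $g\mapsto\alpha(ga)$, where $a\in A$ and $\alpha$ is a linear form
on $A$ fixed by an open pro-$p$-subgroup $U$. As $\ell\neq p$, averaging over
$U$ defines a projector $e_U$ on $L$, and $e_UL$ is a free $\zlb$-module of
finite rank with reduction $e_U\overline{L}$. Extend $\alpha|_{e_UA}$ to a
linear form on $e_U\overline{L}$ and lift it to $\beta:e_UL\to\zlb$. Lift $a$ to
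$b\in L$. Then $g\mapsto\beta(e_Ugb)$ is a coefficient of $\pi$, and it reduces
to $g\mapsto\alpha(e_Uga)=\alpha(ga)$.
\end{proof}

\begin{prop}\label{param}
Under the assumptions of Theorem \ref{main}, the representations
$\lambda_{\pi_1}$ and $\lambda_{\pi_2}$ of $\W_E$ are integral, and their
semi-simplified reductions are isomorphic.
\end{prop}

\begin{proof}
If $G$ is the split $\SO_2(F)$, then $\pi_1$ and $\pi_2$ are congruent
characters of $F^\times$ and $\lambda_{\pi_i}=\pi_i\oplus\pi_i^{-1}$ by class
field theory, so the result is clear. We exclude this case.

Let $\rho$ be a common component of $\rl(\pi_1)$ and $\rl(\pi_2)$, and choose a
coefficient of $\rho$ with value $1$ at the identity. Lemma \ref{lift} lifts it
to coefficients $f_1$ of $\pi_1$ and $f_2$ of $\pi_2$, so that
\begin{equation*}
\|f_i\|_\ell\leqslant1,\qquad f_i(1)\in1+\m,\qquad\|f_1-f_2\|_\ell<1.
\end{equation*}
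Fix $\sigma\in\W_E$ and $j$, and put $t_i=\tr_j\lambda_{\pi_i}(\sigma)$. Theorem
\ref{ineq} applied to $f_i$ alone gives $t_i\in\zlb$. Applied to $f_1$ and
$-f_2$, it gives $f_1(1)t_1-f_2(1)t_2\in\m$, that is, $t_1\equiv t_2$ mod $\m$.

The characteristic polynomials of $\lambda_{\pi_1}(\sigma)$ and
$\lambda_{\pi_2}(\sigma)$ are thus integral and congruent for all $\sigma$.
Their roots are units, as one sees by considering $\sigma^{-1}$. Each
irreducible summand of $\lambda_{\pi_i}$ is the twist of a representation with
finite image by an unramified character, and this character must then take unit
values. So $\lambda_{\pi_i}$ is integral, and the Brauer--Nesbitt theorem
completes the proof.
\end{proof}

\subsection{}\label{conclusion}

It remains to return to $\GL_N(E)$, by means of the following results of
Vign\'eras. For (1), see \cite{Vigl} 1.3, 1.4 and Th\'eor\`eme 1.6. For (2) and
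(3), see \cite{Vigb} III.1 and III.5.10.

\begin{theo}\label{vigneras}
Let $\tau$ be an irreducible $\qlb$-representation of $\GL_N(E)$.
\begin{enumerate}
\item It is integral if and only if $\lambda(\tau)$ is. In that case, the
irreducible components of $\rl(\tau)$ have a common supercuspidal support, which
depends only on the semi-simplified reduction of $\lambda(\tau)$.
\item If $\tau$ is integral and generic, $\rl(\tau)$ has exactly one generic
irreducible component.
\item Two generic irreducible $\flb$-representations of $\GL_N(E)$ with the same
supercuspidal support are isomorphic.
\end{enumerate}
\end{theo}

Assertions (1) and (2) of Theorem \ref{main} follow from Proposition \ref{param}
and Theorem \ref{vigneras}(1).

Suppose that $G$ is not the split $\SO_2(F)$. Having compactly supported
coefficients, $\pi_i$ is tempered, so its Langlands parameter is bounded
(\cite{Arthur} Theorem 1.5.1, \cite{Mok} Theorem 2.5.1). Hence $\BC(\pi_i)$ is
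tempered, and therefore generic (\cite{Zel} Theorem 9.7). By Theorem
\ref{vigneras}(2), each $\rl(\BC(\pi_i))$ has exactly one generic component.
These two components have the same supercuspidal support, so they are isomorphic
by Theorem \ref{vigneras}(3). Theorem \ref{main} is proved. \qed

\begin{rema}
The method also applies to non-cuspidal representations. Let $G$ be as in
Theorem \ref{ineq}. Suppose that, for each $\sigma\in\W_E$ and each $j$, some
element $z$ of the complex Bernstein centre acts on every irreducible $\pi$ by
$\tr_j\lambda_\pi(\sigma)$. This holds for symplectic, unitary and odd
orthogonal groups by \cite{DHKM}. Given $f\in C_c^\infty(G)$, take for $C$ the
support of $zf$. Proposition \ref{sigma}(2) and \eqref{value} give
\begin{equation*}
\nu(\sigma)^{j\delta}\theta_f(\sigma)=(zP_f)(1)=P_{zf}(1)=(zf)(1).
\end{equation*}
Applying this and \eqref{everywhere} to each translate of $f$, we get
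$\|zf\|_\ell\leqslant\|f\|_\ell$. For $f=\mathbf{1}_U$, with $U$ an open
pro-$p$-subgroup, this says that $z$ acts on $U$-fixed vectors through an
element of $\zlb[U\backslash G/U]$. If $\pi$ is integral and $\rho$ is a
component of $\rl(\pi)$ with $\rho^U\neq0$, it follows that
$\tr_j\lambda_\pi(\sigma)$ lies in $\zlb$ and that its reduction is the scalar
by which this element acts on $\rho^U$. For such groups, Proposition \ref{param}
and assertions (1) and (2) of Theorem \ref{main} thus hold without the
cuspidality assumption.
\end{rema}

\end{document}
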